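\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{\mathbb R}
\newcommand\capa{\operatorname{Cap}}
\newcommand\sarea{|\mathbb S^{n-1}|}
\newcommand\diver{\operatorname{div}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}

\title{Geometric inequalities for the electrostatic potential\\ below the Kato threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parametric geometric inequality of Cederbaum and Miehe and the monotonicity formula of Agostiniani and Mazzieri depend on an exponent $\beta$. Both are known for $\beta\geq\frac{n-2}{n-1}$, the range allowed by the refined Kato inequality. We prove that this threshold is not optimal. There is $\varepsilon_n>0$ such that both results, with their rigidity statements, hold for all smooth bounded domains in $\R^n$ and all $\beta\geq\frac{n-2}{n-1}-\varepsilon_n$. We also show that both fail for every $0<\beta<\frac{n-2}{n}$.
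\end{abstract}

\section{Introduction and results}\label{sec:intro}
Throughout, $n\geq3$ and $\Omega\subset\R^n$ is a bounded domain with smooth boundary and connected exterior.\footnote{Bounded components of the exterior carry the constant potential and contribute nothing to the integrals below. They have to be excluded in the rigidity statements.} Its \emph{electrostatic potential} is the solution $u$ of
\[
\Delta u=0\ \text{ in }\R^n\setminus\overline\Omega,\qquad u=1\ \text{ on }\partial\Omega,\qquad u(x)\to0\ \text{ as }|x|\to\infty,
\]
and its capacity is $\capa(\Omega)=\lim_{|x|\to\infty}|x|^{n-2}u(x)$. Let $H$ be the mean curvature of $\partial\Omega$, normalized to be $n-1$ for the unit ball. For $\beta>0$ we consider the two deficits
\begin{align*}
\cA_\beta(\Omega)&=\int_{\partial\Omega}|Du|^{\beta+1}\,d\sigma-(n-2)^{\beta+1}\sarea\capa(\Omega)^{\frac{n-2-\beta}{n-2}},\\
\cB_\beta(\Omega)&=\int_{\partial\Omega}|Du|^{\beta}\Big(H-\frac{n-1}{n-2}|Du|\Big)\,d\sigma,
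\end{align*}
which vanish on round balls. The main theorem of Cederbaum and Miehe \cite[Theorem 1.1]{CM} states that
\begin{equation}\label{eq:main}
\beta(c+d)\,\cB_\beta(\Omega)+d\,\cA_\beta(\Omega)\geq0
\end{equation}
whenever $c+d\geq0$, $d\geq0$ and $\beta\geq\frac{n-2}{n-1}$, and that for $(c,d)\neq(0,0)$ only round balls give equality. The case $\beta=n-2$ implies the Willmore inequality. Our first result extends the range of $\beta$ without any further assumption on $\Omega$.

\begin{theorem}[Parametric geometric inequality below the Kato threshold]\label{thm:main}
For each $n\geq3$ there is $\varepsilon_n>0$, depending only on $n$, such that \eqref{eq:main} holds for every $\Omega$, all $c,d\in\R$ with $c+d\geq0$, $d\geq0$, and all
\[
\beta\geq\frac{n-2}{n-1}-\varepsilon_n .
\]
If $(c,d)\neq(0,0)$, equality holds precisely when $\Omega$ is a round ball.
\end{theorem}

Our second result limits how far the range can be extended.

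\begin{theorem}[Failure for small exponents]\label{thm:fail}
Let $0<\beta<\frac{n-2}{n}$ and $c+d>0$, $d\geq0$. Then \eqref{eq:main} fails for some $\Omega$ diffeomorphic to a ball. In particular, $\cB_\beta$ takes negative values.
\end{theorem}

Both theorems carry over to the functionals of Agostiniani and Mazzieri \cite{AM},
\[
F_\beta(\tau)=\tau^{\frac{n-1}{n-2}\beta}\int_{\{u=1/\tau\}}|Du|^{\beta+1}\,d\sigma,\qquad\tau\geq1 .
\]

\begin{corollary}[Monotonicity]\label{cor:mono}
If $\beta\geq\frac{n-2}{n-1}-\varepsilon_n$, then $F_\beta$ is strictly decreasing unless $\Omega$ is a round ball. If $0<\beta<\frac{n-2}{n}$, there is a domain with $F_\beta'(1)>0$.
\end{corollary}

Let $\beta_*(n)$ be the infimum of all $\beta'>0$ such that \eqref{eq:main} holds for all $\beta\geq\beta'$, all $\Omega$ and all admissible $c,d$. Our results say that
\begin{equation}\label{eq:gap}
\frac{n-2}{n}\leq\beta_*(n)<\frac{n-2}{n-1}.
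\end{equation}
We do not determine $\beta_*(n)$, and we have not computed a value of $\varepsilon_n$; see Section~\ref{sec:discussion}.

\subsection{Strategy of proof of Theorem \ref{thm:main}}
Put $m=n-1$ and $\beta_0=\frac{n-2}{n-1}$, and let $V\subset\R^n\setminus\overline\Omega$ be the set where $Du\neq0$. On $V$, write $g=|Du|$, $\nu=-Du/g$ and $v=1-u$. The level sets of $u$ have mean curvature $H=D^2u(\nu,\nu)/g$. We set
\begin{gather*}
\kappa=\frac Hm,\qquad S=-\frac{D^2u}{g}-\kappa\,(I-n\,\nu\otimes\nu),\qquad k=\kappa-\frac{g}{(n-2)u},\\
T=\big(k^2+|S|^2\big)^{1/2},\qquad L=\frac{uv}{g},\qquad w=u^2\big(gu^{-1/\beta_0}\big)^\beta .
\end{gather*}
The tensor $S$ vanishes for every radial harmonic function, and $T$ vanishes for the potential of a ball. The vector field $Z=w\,(S\nu-mk\nu)$ is, up to the factor $\beta$, the one used in \cite{CM} for $c=1$, $d=0$. It satisfies $\cB_\beta(\Omega)=-\int_{\partial\Omega}Z\cdot\nu\,d\sigma$ and
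\begin{equation}\label{eq:divZ}
\diver Z=w\Big(|S|^2+(\beta-2)|S\nu|^2+m^2(\beta-\beta_0)\,k^2\Big).
\end{equation}
For $\beta<\beta_0$ this is negative for $u=a+b|x|^{2-n}$ with $ab\neq0$. So the pointwise inequality $\diver Z\geq0$ is false below the threshold. We prove an integrated substitute.

\begin{theorem}[Coercivity]\label{thm:coercive}
There are $\varepsilon_n,\delta,C>0$, depending only on $n$, such that for all $\Omega$ and $\beta_0-\varepsilon_n\leq\beta\leq\beta_0$,
\[
\int_V\frac{w\,T^2}{(1+LT)^{\delta}}\,dx\leq C\,\cB_\beta(\Omega).
\]
\end{theorem}

The proof applies the divergence theorem to $\chi Z$ for a weight $\chi$ that is constant on $\partial\Omega$. On radial harmonic functions, the quantity $y=(n-2)Lk$ solves $L\,\partial_\nu y=y(1+y)$. A weight that decreases with $|1+y|$ therefore adds a positive multiple of $k^2$ to \eqref{eq:divZ}, except where $y=-1$. Two difficulties remain. First, $D\chi$ contains third derivatives of $u$; these are controlled by maximal functions in Proposition~\ref{prop:rem}. Second, $y=-1$ corresponds to $v=b|x|^{2-n}$ with $b>0$. Proposition~\ref{prop:fixed} controls this regime by using that $v$, extended by zero, is subharmonic on all of $\R^n$.

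\subsection{Relation to previous results}
The exponent $\beta_0$ goes back to Stein and Weiss \cite{SW}, who showed that $|Du|^{\beta_0}$ is subharmonic for harmonic $u$. It is the threshold in the monotonicity formulas of Colding and Minicozzi \cite{CoMi} and of Agostiniani and Mazzieri \cite{AM}, where $\cA_\beta,\cB_\beta\geq0$ was first proved for $\beta\geq\beta_0$. The proof in \cite{CM} uses a divergence inequality in the spirit of Robinson. The theory has been extended to nonnegative Ricci curvature \cite{AFM}, to $p$-capacitary potentials \cite{BFM}, and to $\mathrm{RCD}(0,N)$ spaces \cite{GV1,GV2}. For harmonic functions, all these works require $\beta\geq\beta_0$. We know of no earlier result for general domains below this value.

Small powers of harmonic gradients also appear in Wolff's counterexamples \cite{Wolff} and in Bishop's proposed bound $n-1+\beta_0$ for the dimension of harmonic measure. That bound was recently shown not to be sharp by Colbrook and Sadeghi and by Badger and Jain; see \cite{BJ}. Their results and methods are different from ours.

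Several of our tools are borrowed. Weighting by a small negative power of a maximal function in order to pass a natural exponent is an idea from Lewis's work on very weak solutions \cite{Lewis}. The two-point estimate in Proposition~\ref{prop:rem} follows Hedberg \cite{Hedberg}. Lemma~\ref{lem:thin} is a De Giorgi iteration, with the boundary term treated as in the Michael--Simon inequality.

\paragraph*{Organization.} Section~\ref{sec:prelim} collects identities and two auxiliary inequalities. Section~\ref{sec:div} constructs the weight and proves a weighted divergence inequality. Theorems~\ref{thm:coercive} and \ref{thm:main} are proved in Section~\ref{sec:param}, and Theorem~\ref{thm:fail} in Section~\ref{sec:fail}. Section~\ref{sec:discussion} contains the proof of Corollary~\ref{cor:mono} and discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
Let $\beta_1=\frac12\big(\frac{n-2}{n}+\beta_0\big)>\frac13$. In Sections~\ref{sec:prelim}--\ref{sec:param} we assume $\beta_1\leq\beta\leq\beta_0$ and $0<\delta\leq\delta_0$, where $\delta_0=\delta_0(n)\leq\frac1{2(3m+1)}$ will be decreased finitely many times. The constants in $C$, $O(\cdot)$, $\lesssim$ and $\approx$ depend only on $n$ unless a subscript says otherwise. In particular, they do not depend on $\Omega$, $\beta$ or $\delta$.

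We extend $u$ by $1$ to $\Omega$, which makes it positive and superharmonic on $\R^n$. It is smooth up to $\partial\Omega$, with $g>0$ there, and its critical set in the exterior is a compact null set. At infinity, $u$ agrees to leading order with $\capa(\Omega)|x|^{2-n}$, together with its derivatives. Moreover, $u$ has finitely many critical values \cite[Section 2]{CM}.

For a regular value $t\in(0,1)$, the domain $\Omega_t=\{u>t\}$ satisfies our standing assumptions and has potential $u/t$; we put $\Omega_1=\Omega$. By \cite[Section 1.1]{AM}, for every positive exponent $\beta$ the function $F_\beta$ is continuous, and
\begin{equation}\label{eq:F}
F_\beta(1)-\lim_{\tau\to\infty}F_\beta(\tau)=\cA_\beta(\Omega),\qquad F_\beta'(\tau)=-\beta\,\tau^{\frac{\beta}{n-2}-2}\,\cB_\beta(\Omega_{1/\tau}),
\end{equation}
the latter whenever $1/\tau$ is a regular value.

In addition to the notation of Section~\ref{sec:intro}, we write
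\[
\zeta=v/u,\qquad y=(n-2)Lk,\qquad Y=LT .
\]
The tensor $S$ is symmetric and trace-free with $S(\nu,\nu)=0$, so $|S|^2\geq2|S\nu|^2$. Its tangential part is the trace-free second fundamental form of the level set.

\begin{lemma}[Identities for the potential]\label{lem:id}
On $V$, identity \eqref{eq:divZ} holds, and
\begin{gather}
D\log g=S\nu-m\kappa\nu,\quad D\log\zeta=\frac\nu L,\quad D\nu=\kappa(I-\nu\otimes\nu)+S-\nu\otimes S\nu,\label{eq:first}\\
D\log\big(gu^{-1/\beta_0}\big)=S\nu-mk\nu,\qquad (n-2)L\kappa=y+v,\label{eq:second}\\
D\big(g^{-1/m}\nu\big)=g^{-1/m}\big(\kappa I+S-\tfrac nm\,\nu\otimes S\nu\big),\label{eq:X}\\
|D^2u|/g\lesssim T+1/L,\qquad |DL|\lesssim1+Y,\label{eq:DL}\\
Dy=\frac{y(1+y)}{L}\,\nu+O\big(L|DS|+(1+Y)|S|\big).\label{eq:Dy}
\end{gather}
\end{lemma}
\begin{proof}
Let $N=I-n\nu\otimes\nu$ and $\kappa_0=\kappa-k=\frac{v}{(n-2)L}$. Since $D^2u=-g(\kappa N+S)$, direct differentiation gives \eqref{eq:first}--\eqref{eq:X} and
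\[
DL=(u-v+m\kappa L)\nu-LS\nu .
\]
This implies \eqref{eq:DL}. We have $\diver D^2u=0$, $\diver N=-n(m\kappa\nu+S\nu)$ and $N\,D\log g=m^2\kappa\nu+S\nu$. Hence
\[
N\,D\kappa=m\kappa^2\nu+O\big(|DS|+|\kappa||S|+|S|^2\big).
\]
As $N$ is invertible with $N\nu=-m\nu$, we get $D\kappa=-\kappa^2\nu$ up to the same error. Therefore
\[
Dk=-k\big(k-(n-3)\kappa_0\big)\nu+O\big(|DS|+(T+1/L)|S|\big).
\]
Together with the formula for $DL$ and $u+v=1$, this gives \eqref{eq:Dy}.

Finally, let $\ell=\log(gu^{-1/\beta_0})$, so that $Z=u^2e^{\beta\ell}D\ell$. Bochner's formula gives
\[
\Delta\ell=|S|^2-2|S\nu|^2-m(n-2)(\kappa^2-\kappa_0^2).
\]
Inserting this into $\diver Z=w(\Delta\ell+\beta|D\ell|^2+2D\log u\cdot D\ell)$ yields \eqref{eq:divZ}.
\end{proof}

For $x\in V$ and $K>0$, define the compact set
\[
N_K(x)=\Big\{z\in V:\ \Big|\log\frac{g(z)}{g(x)}\Big|\leq K,\ \ \Big|\log\frac{\zeta(z)}{\zeta(x)}\Big|\leq K\Big\}.
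\]
On it, $u,v,L,w$ are comparable to their values at $x$, with constants depending on $K$. Let $\cM$ be the centered Hardy--Littlewood maximal operator. For $f$ continuous on $V$, put
\[
f^*(x)=\cM\big(f\,1_{N_2(x)}\big)(x)\geq|f(x)| .
\]
This function is locally bounded on $V$. We measure sizes with
\[
\Phi(t)=\Phi_x(t)=\frac{w(x)\,t^2}{(1+L(x)t)^{\delta}},\qquad t\geq0 .
\]
The quotient $\Phi(t)/t^2$ is nonincreasing and $\Phi(t)/t^{3/2}$ is nondecreasing. Distinguishing whether or not $s\leq\theta^2t$, we find
\begin{equation}\label{eq:young}
\Phi(t)\,(s/t)^{1/2}\lesssim\theta\,\Phi(t)+\theta^{-4}\Phi(s)\qquad\text{for }0\leq s\lesssim t,\ 0<\theta<1 .
\end{equation}

\begin{lemma}[Maximal inequality]\label{lem:max}
We have $\int_V\Phi(f^*)\,dx\lesssim\int_V\Phi(|f|)\,dx$.
\end{lemma}
\begin{proof}
Split $V$ into the cells $V_{ij}=\{i\leq\log g<i+1,\ j\leq\log\zeta<j+1\}$, $i,j\in\mathbb Z$. On $V_{ij}$ we have $f^*\leq\cM f_{ij}$, where $f_{ij}$ is the restriction of $|f|$ to the $25$ cells whose indices differ from $i,j$ by at most $2$. On these cells $w$ and $L$ are comparable to constants, so we may freeze them in $\Phi$. The weak type $(1,1)$ inequality then gives
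\[
\int\Phi(\cM f_{ij})\,dx\lesssim\int f_{ij}\int_0^{2f_{ij}}\frac{\Phi'(t)}{t}\,dt\,dx\lesssim\int\Phi(f_{ij})\,dx .
\]
Now sum over $i,j$.
\end{proof}

We also need an elementary inequality of Korn--Poincar\'e type.

\begin{lemma}[Approximate homotheties]\label{lem:korn}
Let $X$ be a smooth vector field on $[-1,1]^n$, and let $\sigma=\|DX-\frac1n(\diver X)I\|_{L^1}$. Then there is $X_0(z)=a+\alpha z$, with $a\in\R^n$ and $\alpha\in\R$, such that $\|X-X_0\|_{L^1}\lesssim\sigma$.
\end{lemma}
\begin{proof}
Fix $\phi\in C_c^\infty(-1,1)$ with integral one, and let $f_i(z_i)=\int X_i\prod_{l\neq i}\phi(z_l)\,dz_l$. Since $\|\partial_lX_i\|_{L^1}\leq\sigma$ for $l\neq i$, Poincar\'e's inequality gives $\|X_i-f_i\|_{L^1}\lesssim\sigma$.

Choose $j\neq i$. In the formula for $f_i'$, replace $\partial_iX_i$ by $\partial_jX_j$ and integrate by parts in $z_j$. This changes $f_i'$ by $O(\sigma)$ in $L^1$. The derivative of the resulting function is an average of $\partial_iX_j$, hence is also $O(\sigma)$ in $L^1$. Thus $\|f_i'-\alpha_i\|_{L^1}\lesssim\sigma$ for $\alpha_i=\int\partial_iX_i\prod_l\phi(z_l)\,dz$. Finally, $|\alpha_i-\alpha_j|\lesssim\sigma$ for all $i,j$.
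\end{proof}

\section{The weighted divergence inequality}\label{sec:div}
The weight has a nonlocal ingredient $\Lambda$, which keeps it small at points where $T$ is small but is large nearby. Fix a smooth function $\xi\colon[0,\infty)\to[0,1]$ with $\xi=1$ on $[0,\frac14]$ and $\xi=0$ on $[\frac12,\infty)$. For $x\in V$, set
\begin{gather*}
a_s(x)=s^{-m}\int_V\xi\Big(\frac{|z-x|}{s}\Big)\,\xi\Big(\frac14\Big|\log\frac{g(z)}{g(x)}\Big|\Big)\,\xi\Big(\frac14\Big|\log\frac{\zeta(z)}{\zeta(x)}\Big|\Big)\,T(z)\,dz,\\
\Lambda(x)=\sup_{s\in2^{\mathbb Z}}\ s^{-1}\min\{1,a_s(x)\}^3 .
\end{gather*}

\begin{lemma}[Properties of $\Lambda$]\label{lem:Lambda}
The function $\Lambda$ is locally Lipschitz on $V$, with
\[
\Lambda\lesssim T^*,\qquad|D\Lambda|\lesssim\Lambda^{1/2}(T^*)^{3/2}+(T+1/L)\,T^*\quad\text{a.e.}
\]
Moreover, for all $x\in V$ and $t>0$,
\begin{equation}\label{eq:Lambdalow}
\Lambda(x)\gtrsim t^{-1}\min\Big\{1,\ t^{-m}\int_{B_t(x)\cap N_1(x)}T\,dz\Big\}^3 .
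\end{equation}
\end{lemma}
\begin{proof}
The integrand of $a_s(x)$ is supported in $B_s(x)\cap N_2(x)$. Hence $a_s\lesssim sT^*$, and by Lemma~\ref{lem:id},
\[
|Da_s|\lesssim T^*+s\,(T+1/L)\,T^* .
\]
Where $a_s<1$, we have $a_s^2/s=(a_s^3/s)^{1/2}(a_s/s)^{1/2}\lesssim(\Lambda T^*)^{1/2}$. So each of the countably many functions in the supremum obeys the asserted upper bounds, and these pass to $\Lambda$. For \eqref{eq:Lambdalow}, take $s\in[4t,8t)$.
\end{proof}

We now define the weight $\chi$ and two auxiliary functions by
\begin{gather*}
Q=1+(1+y)^2+L^2|S|^2+\delta^2L^2\Lambda^2,\qquad\chi=Q^{-\delta/2},\\
G=\frac{|k|\,|1+y|}{1+Y},\qquad R=\frac TQ\,\Big|DQ-\frac{2y(1+y)^2}{L}\,\nu\Big| .
\end{gather*}
Note that $G\lesssim T$ and $Q^{1/2}\approx1+Y+\delta L\Lambda$. Since $\delta^{-\delta}\leq2$, it follows that
\begin{equation}\label{eq:chi}
(1+LT^*)^{-\delta}\lesssim\chi\lesssim\min\big\{(1+LT)^{-\delta},\,(1+L\Lambda)^{-\delta}\big\}.
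\end{equation}

\begin{theorem}[Weighted divergence inequality]\label{thm:div}
Almost everywhere on $V$,
\begin{equation}\label{eq:div}
\diver(\chi Z)\geq\frac1C\Big(\Phi(|S|)+\delta\,\Phi(G)\Big)-C\delta\,\chi wR-C\big(\delta^{3/2}+\beta_0-\beta\big)\Phi(T^*),
\end{equation}
and
\begin{equation}\label{eq:R}
\chi wR\lesssim\chi w\min\{1,Y\}\,|DS|+\chi w\,T|S|+\delta\,\Phi(T^*).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:divZ}, $\diver Z\geq w\big(\frac16|S|^2-m^2(\beta_0-\beta)k^2\big)$. Since $Z\cdot\nu=-mkw$ and $|Z|\lesssim wT$,
\[
D\chi\cdot Z=-\frac{\delta\chi}{2Q}\,DQ\cdot Z\geq m(n-2)\,\delta\,\chi w\,\frac{k^2(1+y)^2}{Q}-C\delta\,\chi wR .
\]
By \eqref{eq:chi}, $\chi wk^2\lesssim\Phi(T^*)$. Now let $f=|S|$ or $f=G$. Where $f<\delta T^*$, we have $\Phi(f)\leq\delta^{3/2}\Phi(T^*)$. Where $f\geq\delta T^*$, \eqref{eq:chi} gives $\chi wf^2\gtrsim\Phi(f)$. In the latter case also $\delta\Lambda\lesssim T$, so that $Q\approx(1+Y)^2$ and $k^2(1+y)^2/Q\approx G^2$. This proves \eqref{eq:div}.

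Next, \eqref{eq:DL} and \eqref{eq:Dy} give
\[
R\lesssim\frac{T}{1+Y}\Big(L|DS|+(1+Y)|S|+\delta\,|D(L\Lambda)|\Big).
\]
By Lemma~\ref{lem:Lambda},
\[
\frac{T}{1+Y}\,|D(L\Lambda)|\lesssim T\,T^*+\Lambda^{1/2}(T^*)^{3/2}.
\]
The function $t^{1/2}(1+Lt)^{-\delta}$ is increasing in $t$, and $T,\Lambda\lesssim T^*$. So by \eqref{eq:chi}, $\chi w$ times the last right hand side is $O(\Phi(T^*))$. This proves \eqref{eq:R}.
\end{proof}

\section{The parametric geometric inequality}\label{sec:param}
For now, assume that all critical points of $u$ in the exterior are nondegenerate, hence finite in number. This assumption is removed in the proof of Theorem~\ref{thm:coercive}. Set
\[
\cE=\int_V\Phi(T)\,dx,\quad\cS=\int_V\Phi(|S|)\,dx,\quad\cG=\int_V\Phi(G)\,dx,\quad\cR=\int_V\chi wR\,dx .
\]
The function $wT^2$ is bounded near $\partial\Omega$, is $O(|x-x_0|^{\beta-2})$ near a critical point $x_0$, and is $O(|x|^{2-2n})$ at infinity (with constants depending on $\Omega$). So $\cE<\infty$. By Lemma~\ref{lem:max}, $\int_V\Phi(T^*)\,dx\lesssim\cE$.

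\subsection{The remainder}
\begin{proposition}[Remainder estimate]\label{prop:rem}
For every $\theta>0$ we have $\cR\leq(\theta+C\delta)\,\cE+C_\theta\,\cS$.
\end{proposition}
\begin{proof}
Let $\lambda>0$ be small. For $x\in V$, put
\[
r=\frac{\lambda}{T^*(x)+1/L(x)},\qquad p=-\frac{Du}{g(x)},\qquad e=p(x),\qquad f=(T+1/L)\,1_{N_1(x)} .
\]
For $j=1,2$, let
\[
\eta_j=\xi\big(j|p-e|\big)\,\xi\big(j\,|\log(\zeta/\zeta(x))|\big),
\]
extended by zero outside $V$. These functions are smooth on $\R^n$, are supported in $N_1(x)$, and satisfy $|D\eta_j|\lesssim f$. Let $U_x=B_r(x)\cap\{0<\eta_1<1\}$. Since $\cM f(x)\lesssim\lambda/r$,
\begin{equation}\label{eq:riesz}
\int_{B_{2r}(x)}f(z)\,|z-x|^{-m}\,dz\lesssim\lambda .
\end{equation}

\emph{Step 1: a pointwise bound.} We claim that
\begin{equation}\label{eq:DS}
|DS(x)|\lesssim\frac{\bar S(x)}{r}+\int_{U_x}\frac{f(z)}{|x-z|^{n+1}}\,dz,\qquad\text{where }\ \bar S(x)=r^{-n}\int_{B_r(x)\cap N_1(x)}|S|\,dz .
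\end{equation}
Translate and rescale so that $x=0$ and $r=1$, and denote the right hand side by $\sigma$. Let
\[
P=e+\eta_1(p-e),\qquad X=|P|^{-n/m}P .
\]
Then $|P-e|\leq\frac12$ and $|DP|+|DX|\lesssim f$. In $B_1$, the divergence and the curl of $P$ vanish outside $U_x$. By \eqref{eq:X}, the trace-free part of $DX$ is $O(|S|)$ where $\eta_1=1$, and it vanishes where $\eta_1=0$.

On a cube inscribed in $B_1$, Lemma~\ref{lem:korn} therefore provides $X_0=a+\alpha z$ with $\|X-X_0\|_{L^1}\lesssim\min\{\sigma,\lambda\}$. Since $X(0)=e$, \eqref{eq:riesz} gives $\|X-e\|_{L^1}\lesssim\lambda$. Hence $|a-e|+|\alpha|\lesssim\lambda$.

The field $P_0=|X_0|^{-n}X_0$ is constant or is the gradient of a radial harmonic function. Since $P=|X|^{-n}X$, the difference $W=P-P_0$ has $L^1$-norm $O(\sigma)$ on the cube. Its divergence and curl are $O(f1_{U_x})$ and vanish near $0$. Express $\Delta W$ through their first derivatives, and represent a cut-off multiple of $W$ by the Newtonian kernel. This gives
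\[
|D^jW(0)|\lesssim\|W\|_{L^1}+\int_{U_x}f(z)\,|z|^{1-n-j}\,dz\lesssim\sigma,\qquad j=0,1,2 .
\]
Near $0$, the tensor $S$ is a fixed smooth function of $(P,DP)$, and the same function of $(P_0,DP_0)$ vanishes identically. The quantities $DP(0)$, $DP_0(0)$, $D^2P_0(0)$ are bounded, and $DS$ is affine in $D^2P$. Subtracting the two expressions for the derivative proves \eqref{eq:DS}.

\emph{Step 2: the second term in \eqref{eq:DS}.} Let $z\in U_x$ and $t=|x-z|$. Then $\eta_2(x)=1$ and $\eta_2(z)=0$, so
\[
1\lesssim\int_{B_{2t}(x)}f(z')\,\big(|z'-x|^{-m}+|z'-z|^{-m}\big)\,dz' .
\]
The first kernel contributes $O(\lambda)$ by \eqref{eq:riesz}, and so does the summand $1/L$ of $f$. Both can be absorbed. Split what remains at $|z'-z|=s$ and use $N_1(x)\subset N_2(z)$. We obtain
\[
1\lesssim s\,T^*(z)+s^{-m}\int_{B_{2t}(x)\cap N_1(x)}T\,dz'\qquad\text{for all }s>0 .
\]
Thus $T^*(z)>0$. Choosing for $s$ a small multiple of $1/T^*(z)$ gives
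\[
\big(t\,T^*(z)\big)^{-m}\lesssim t^{-m}\int_{B_{2t}(x)\cap N_1(x)}T\,dz'\lesssim t\,T^*(x)\leq\lambda .
\]
Together with \eqref{eq:Lambdalow}, this shows that
\[
t\,T^*(z)\gtrsim\lambda^{-1/m},\qquad\Lambda(x)\gtrsim T^*(z)\,\big(t\,T^*(z)\big)^{-3m-1}.
\]
As $t\leq L(x)\approx L(z)$, we also get $L(z)T^*(z)\gtrsim1$, and hence $f(z)\lesssim T^*(z)$. By \eqref{eq:chi} and $(3m+1)\delta\leq\frac12$,
\[
\chi(x)\,w(x)\,f(z)\lesssim\frac{\Phi_z(T^*(z))}{T^*(z)}\,\big(t\,T^*(z)\big)^{1/2}.
\]
For fixed $z$, we integrate first in $x$, over the region $t\gtrsim\lambda^{-1/m}/T^*(z)$. This yields
\begin{equation}\label{eq:tail}
\int_V\chi(x)w(x)\int_{U_x}\frac{f(z)}{|x-z|^{n+1}}\,dz\,dx\lesssim\lambda^{\frac1{2m}}\int_V\Phi(T^*)\,dz\lesssim\lambda^{\frac1{2m}}\,\cE .
\end{equation}

\emph{Step 3: the first term in \eqref{eq:DS}.} We have $\min\{1,Y\}/r\leq2T^*/\lambda$ and $\bar S\lesssim|S|^*\leq T^*$. Where $\bar S>0$, we claim that
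\[
\chi\lesssim_\lambda(1+LT^*)^{-\delta}\,(T^*/\bar S)^{1/2}.
\]
This is clear if $LT^*\leq1$. Otherwise $rT^*\approx\lambda$, and \eqref{eq:Lambdalow} gives $\Lambda\gtrsim r^2\bar S^3\approx\lambda^2\,T^*(\bar S/T^*)^3$. The claim then follows from \eqref{eq:chi}, since $3\delta\leq\frac12$. Consequently,
\[
\chi w\min\{1,Y\}\,\frac{\bar S}{r}\lesssim_\lambda\Phi(T^*)\Big(\frac{|S|^*}{T^*}\Big)^{1/2}.
\]
Similarly, $\chi wT|S|\lesssim\Phi(T)(|S|/T)^{1/2}$. By \eqref{eq:young} and Lemma~\ref{lem:max}, these two terms have integral at most $\frac12\theta'\cE+C_{\theta',\lambda}\cS$, for any $\theta'>0$. Choose $\lambda$ so that \eqref{eq:tail} is at most $\frac12\theta'\cE$. Now \eqref{eq:R} gives the proposition, with $\theta'$ a small multiple of $\theta$.
\end{proof}

\subsection{The regime $y=-1$}
We first show that a thin channel on which $v$ is large carries much energy. Because $\beta_1>\frac{n-2}{n}$, we can fix $q\in(1,2)$ with
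\[
p_0:=\frac{\beta_1nq}{2(n-q)}>1 .
\]
We also fix $\alpha\in(\frac q2,1)$ and decrease $\delta_0$ so that $(2-\delta_0)\alpha\geq q$. The function $\Phi(T)$ is extended by zero outside $V$.

\begin{lemma}[Thin channels]\label{lem:thin}
For all $A,c_1>0$ there is $\sigma=\sigma(n,A,c_1)>0$ with the following property. Let $0<t\leq\frac12$ and $B=B_\rho(x_0)$. Suppose that
\[
v(x_0)\geq t,\qquad u\geq c_1\text{ on }B,\qquad\big|\{v>\tfrac34t\}\cap B\big|\leq\sigma|B| .
\]
Then
\[
\frac1{|B|}\int_B\Phi(T)^\alpha\,dx\geq A\,\big(t^\beta\rho^{-2-\beta}\big)^\alpha .
\]
\end{lemma}
\begin{proof}
In this proof, constants may depend on $c_1$. By scaling, let $B=B_1(0)$, and suppose that the conclusion fails. Choose a regular value $t'\in(\frac34t,\frac78t)$ of $v$, and put
\[
O=\{v>t'\},\qquad b=\frac{u^{-1/(n-2)}-1}{t},\qquad\Gamma=b+|Db|,\qquad\tau=\frac{T\,|Db|}{\Gamma}.
\]
The function $b$ is subharmonic on $\R^n$, and on $\partial O$ it equals a constant $b'\leq2$. Since $|Db|$ is a constant multiple of $gu^{-1/\beta_0}$, \eqref{eq:second} gives $|D\Gamma|\lesssim(1+\tau)\Gamma$ a.e.\ on $O$.

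On $O\cap B$ we have $w\approx t^\beta|Db|^\beta$ and $L\lesssim b/|Db|\leq\mu$, where $\mu=\Gamma/|Db|\geq1$. Also $T=\mu\tau$. Hence, where $\tau\geq1$,
\[
\Phi(T)\gtrsim t^\beta\,\Gamma^\beta\,\mu^{2-\beta-2\delta}\,\tau^{2-\delta}\geq t^\beta\,\Gamma^\beta\,\tau^{2-\delta}.
\]
Our assumption therefore gives
\begin{equation}\label{eq:tau}
\int_{O\cap B\cap\{\Gamma>\lambda,\ \tau\geq1\}}\tau^q\,dx\lesssim A\,\lambda^{-\beta_1q/2}\qquad\text{for }\lambda\geq1 .
\end{equation}

Let $M(\lambda,s)=|O\cap B_s\cap\{\Gamma>\lambda\}|$, and take $\lambda\geq4$ and $0<s'<s\leq1$. Let $\phi$ be a standard cut-off function between $B_{s'}$ and $B_s$, and put $f=\phi\,\min\{1,(\Gamma/\lambda-1)_+\}$. On $\partial O$, the vector $Db$ is normal and points into $O$, and $|Db|\geq\Gamma/2$ wherever $f>0$. Since $\Delta b\geq0$, the divergence theorem for $fDb/\Gamma$ gives
\[
\frac12\int_{\partial O}f\,d\sigma\leq\int_O\Big(|Df|+f\,\frac{|D\Gamma|}{\Gamma}\Big)\,dx .
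\]
So the total variation of $f1_O$ is at most $C\int(\tau+\frac1{s-s'})\,dx$, integrated over $O\cap B_s\cap\{\Gamma>\lambda\}$. The Sobolev inequality for $BV$ functions, H\"older's inequality and \eqref{eq:tau} now yield
\[
M(2\lambda,s')^{\frac mn}\leq\frac{C\,M(\lambda,s)}{s-s'}+C_A\,\lambda^{-\beta_1/2}\,M(\lambda,s)^{1-\frac1q}.
\]

Take $\lambda_j=2^j\lambda_0$ and $s_j=\frac12(1+2^{-j/n})$, and write $M_j=M(\lambda_j,s_j)$. Suppose that $M_j\leq A'\lambda_j^{-p_0}$. Since $p_0>1$ and $\frac1q-\frac1n=\frac{\beta_1}{2p_0}$, we get
\[
M_{j+1}^{m/n}\leq\big(A'\lambda_j^{-p_0}\big)^{m/n}\Big[C\big(A'\lambda_0^{-p_0}\big)^{1/n}+C_A\,(A')^{-\beta_1/(2p_0)}\Big].
\]
Choose first $A'$ and then $\lambda_0$ so large that the bracket is at most $2^{-p_0}$. Then choose $\sigma$ with $\sigma|B|\leq A'\lambda_0^{-p_0}$. By induction, $M_j\leq A'\lambda_j^{-p_0}$ for all $j$. Hence
\[
\int_{B_{1/2}}(b-b')_+\,dx\leq\lambda_0\,|O\cap B|+\sum_{j\geq0}\lambda_{j+1}M_j\lesssim A'\lambda_0^{1-p_0}.
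\]
But $(b-b')_+$ is subharmonic, and its value at the origin is at least $\frac1{8(n-2)}$. This is a contradiction if $\lambda_0$ was chosen large enough.
\end{proof}

\begin{proposition}[Control of the energy]\label{prop:fixed}
If $\delta_0$ is small enough, then $\cE\lesssim\cS+\cG+\cR$.
\end{proposition}
\begin{proof}
Let $K$ be large and $\gamma$ small, to be chosen in terms of $n$. Set $E=\{Q\leq1+\gamma^2\}$.

\emph{Step 1: reduction to $E$.} If $|1+y|\geq\gamma/2$ or $L|S|\geq\gamma/2$, then $T\lesssim_\gamma|S|+G$. At every other point outside $E$ we have $\delta L\Lambda\geq\gamma/2$, and so $T\lesssim1/L\lesssim_\gamma\delta T^*$. Hence
\begin{equation}\label{eq:offE}
\int_{V\setminus E}\Phi(T)\,dx\lesssim_\gamma\cS+\cG+\delta\,\cE .
\end{equation}
On $\{Q\leq\frac54\}$ we have $T\approx|k|\approx1/L$, $\chi\approx1$ and $\Phi(T)\approx w/L^2$. There, also $|1+y|/L\lesssim G$ and $|DQ|\lesssim LR+G$. Put
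\[
h=\Big(|DQ|+\frac{|1+y|}{L}+|S|\Big)1_{\{Q\leq5/4\}},\qquad J(x)=\int_{B_{KL(x)}(x)\cap N_K(x)}\frac{h(z)}{|x-z|^{m}}\,dz .
\]
By Fubini's theorem and \eqref{eq:young}, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:J}
\int_E\frac{w}{L^2}\,J\,dx\lesssim_K\int_V\frac{w\,h}{L}\,dx\lesssim\theta\,\cE+\theta^{-4}(\cS+\cG)+\cR .
\end{equation}
We will prove the following claim. \emph{For every $A>0$ one can choose $K$ and $\gamma$ such that}
\begin{equation}\label{eq:claim}
\cM\big(\Phi(T)^\alpha\big)(x)\geq A\,\Big(\frac{w(x)}{L(x)^2}\Big)^\alpha\qquad\text{whenever }x\in E\text{ and }J(x)\leq\gamma^2 .
\end{equation}
Since $\cM$ is bounded on $L^{1/\alpha}$, the claim implies
\[
\int_E\frac w{L^2}\,dx\leq\gamma^{-2}\int_E\frac{w}{L^2}\,J\,dx+CA^{-1/\alpha}\,\cE .
\]
Combine this with \eqref{eq:offE} and \eqref{eq:J}. Choosing first $A$ large and then $\theta$ and $\delta_0$ small, we absorb all multiples of $\cE$ and obtain the proposition.

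\emph{Step 2: comparison with a model along rays.} Fix $x$ as in \eqref{eq:claim}, and put
\[
L_0=L(x),\quad\rho=\frac{(n-2)L_0}{u(x)},\quad z_0=x+\rho\,\nu(x),\quad\hat v(z)=v(x)\Big(\frac{\rho}{|z-z_0|}\Big)^{n-2}.
\]
Hats denote quantities computed from $\hat u=1-\hat v$ on $\{\hat v<1\}$. The function $\hat u$ agrees with $u$ to first order at $x$, and $\hat S=0$, $\hat y=-1$. By \eqref{eq:first} and \eqref{eq:second}, the triple $\Xi=(\log g,\log\zeta,\nu)$ satisfies
\[
D\Xi=\Psi(\Xi)+O\Big(\frac{|1+y|}{L}+|S|\Big),\qquad D\hat\Xi=\Psi(\hat\Xi),
\]
where
\[
\Psi(\Xi)=\frac1L\Big(\frac{u\,\nu}{\beta_0},\ \nu,\ -\frac{u\,(I-\nu\otimes\nu)}{n-2}\Big),\qquad u=\frac1{1+\zeta},\qquad L=\frac{\zeta}{(1+\zeta)^2g}.
\]
As long as $\log g$ and $\log\zeta$ are within $K$ of their values at $x$, the map $\Psi$ has Lipschitz constant $C_K/L_0$.

Call a segment starting at $x$ \emph{admissible} if its length is at most $KL_0$, and if along it $\hat v<1$ and $\log\hat g,\log\hat\zeta$ stay within $K-1$ of their values at $x$. Call a direction \emph{good} if $h1_{N_K(x)}$ has integral at most $\gamma$ over the segment of length $KL_0$ in that direction. We also discard the null set of directions along which $|DQ|$ fails to bound the derivative of $Q$ almost everywhere. In polar coordinates, $J(x)\leq\gamma^2$ shows that the directions which are not good have measure at most $\gamma$.

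Follow an admissible segment with good direction for as long as it stays in $N_K(x)\cap\{Q\leq\frac54\}$. On this part, $Q\leq1+\gamma^2+\gamma$, and Gronwall's lemma gives $|\Xi-\hat\Xi|\leq C_K\gamma$. If $\gamma$ is small in terms of $K$, the segment therefore never leaves this compact subset of $V$, and
\begin{equation}\label{eq:compare}
\frac{10}{11}\leq\frac u{\hat u},\ \frac v{\hat v}\leq\frac{11}{10}\qquad\text{on admissible segments with good direction.}
\end{equation}

The gradients of $\log\hat g$, $\log\hat\zeta$ and $\log\hat L$ are $O(1/\hat L)$. So there is $c_0=c_0(n)\in(0,1)$ such that all segments from $x$ in $B_{c_0L_0}(x)$ are admissible, with $\hat u\geq u(x)/2$ there. By \eqref{eq:compare}, $u\geq u(x)/4$ on at least half of this ball. Since $u$ is positive and superharmonic on $\R^n$, the mean value inequality gives $c_1=c_1(n)\in(0,1)$ with
\begin{equation}\label{eq:harnack}
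u\geq c_1\,u(x)\qquad\text{on }B_{8nL_0}(x).
\end{equation}

Let $\omega\in(0,\frac12)$ be small, and put $v_*=\frac12\omega^{n-2}$. We will choose $\omega$ in terms of $A$, then $K$ in terms of $\omega$, and finally $\gamma$.

\emph{Step 3: the case $v(x)\geq v_*$ does not occur.} The function $\hat u$ vanishes on the sphere about $z_0$ of radius $\rho_1=\rho\,v(x)^{1/(n-2)}$. Here $\rho_1\geq\omega\rho/2$ and $\rho-\rho_1\leq\rho\,u(x)=(n-2)L_0$.

Consider the rays from $x$ that make an acute angle with $\nu(x)$ whose sine is at most $\omega/4$. Each of them hits this sphere within distance $3(\rho-\rho_1)\leq3nL_0$. Before that, $\hat u$ decreases along the ray and passes through the value $\frac12c_1u(x)$. The segment up to this point is admissible if $K$ is large in terms of $\omega$. If $\gamma$ is small, one of these directions is good. Then \eqref{eq:compare} contradicts \eqref{eq:harnack}.

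\emph{Step 4: the case $v(x)<v_*$.} Now $u(x)\geq\frac12$ and $L_0\leq\rho\leq2nL_0$. On a segment from $x$ that lies in $B_{3\rho}(z_0)$ and avoids $B_{\omega\rho}(z_0)$, we have
\[
3^{2-n}v(x)\leq\hat v\leq\omega^{2-n}v(x)\leq\tfrac12 .
\]
So all such segments are admissible if $K$ is large in terms of $\omega$. Consequently, $v\leq\frac{11}{10}\hat v$ on $B_{3\rho}(z_0)$ outside a set of measure $O((\omega^m+\gamma)\rho^n)$.

Since $v$ is subharmonic on $\R^n$, there is $x_0$ with $|x_0-z_0|=2\rho$ and $v(x_0)\geq v(x)$. On $B=B_{\rho/2}(x_0)$ we have $\hat v\leq\frac23v(x)$, and therefore
\[
\big|\{v>\tfrac34v(x)\}\cap B\big|\lesssim(\omega^m+\gamma)\,|B| .
\]
Moreover $B\subset B_{4\rho}(x)$, so $u\geq c_1/2$ on $B$ by \eqref{eq:harnack}. Finally, $v(x)^\beta\rho^{-2-\beta}\approx w(x)/L_0^2$. If $\omega$ and $\gamma$ are small in terms of $A$, Lemma~\ref{lem:thin} with $t=v(x)$ gives \eqref{eq:claim}.
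\end{proof}

\subsection{Proofs of Theorems \ref{thm:coercive} and \ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:coercive}]
Suppose first that the critical points of $u$ are nondegenerate. Apply the divergence theorem to the locally Lipschitz field $\chi Z$ on $\{t_0<u<t_1\}$, with small balls around the critical points removed. As $\chi\leq1$, the fluxes through the small spheres and through $\{u=t_0\}$ tend to zero as their radii and $t_0$ tend to zero. Near $\partial\Omega$, both $T$ and $T^*$ are bounded while $L\to0$, so $\chi\to2^{-\delta/2}$ uniformly. The right hand side of \eqref{eq:div} is integrable by Proposition~\ref{prop:rem}. Letting $t_1\to1$, we obtain
\begin{equation}\label{eq:integrated}
2^{-\delta/2}\,\cB_\beta(\Omega)\geq\frac1C(\cS+\delta\,\cG)-C\delta\,\cR-C\big(\delta^{3/2}+\beta_0-\beta\big)\cE .
\end{equation}
After decreasing $\delta_0$, Propositions~\ref{prop:rem} and \ref{prop:fixed} combine to $\cE\leq C_1(\cS+\cG)$ with $C_1=C_1(n)$. Insert Proposition~\ref{prop:rem} into \eqref{eq:integrated}. If $\delta$ is small in terms of $\theta$, the term $C\,C_\theta\,\delta\,\cS$ is absorbed, and
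\[
2^{-\delta/2}\,\cB_\beta(\Omega)\geq\delta\Big(\frac1{C\,C_1}-C\theta-C\delta^{1/2}-C\,\frac{\beta_0-\beta}{\delta}\Big)\cE .
\]
Choose $\theta$, then $\delta$, and then $\varepsilon_n\leq\beta_0-\beta_1$ so small that the bracket is at least $1/(2CC_1)$. This proves the theorem in the nondegenerate case.

For general $\Omega$, fix $x_0\in\Omega$ and a regular value $t$ close to $1$. For $a\in\R^n$, consider the harmonic function $u_a=u+a\cdot D|x-x_0|^{2-n}$ on $\R^n\setminus\overline\Omega$. The Hessian of $|x-x_0|^{2-n}$ is invertible, so $(x,a)\mapsto Du_a(x)$ is a submersion. By the parametric Sard theorem, $u_a$ has only nondegenerate critical points for almost every $a$. For small $a$, the function $u_a/t$ is the potential of a small smooth perturbation of $\Omega_t$. Apply the estimate to these domains, and let $a\to0$ and then $t\to1$. The boundary integrals converge to $\cB_\beta(\Omega)$, and Fatou's lemma completes the proof.
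\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The range $\beta\geq\beta_0$ is \cite[Theorem 1.1]{CM}, so let $\beta_0-\varepsilon_n\leq\beta<\beta_0$. By Theorem~\ref{thm:coercive}, $\cB_\beta(\Omega)\geq0$. If equality holds, then $S=0$ on $V$. The connected hypersurface $\partial\Omega$ is then totally umbilic, so $\Omega$ is a round ball.

Applying the same inequality to the domains $\Omega_t$, we see from \eqref{eq:F} that $F_\beta'\leq0$ outside a finite set. As $F_\beta$ is continuous, it is nonincreasing, and so $\cA_\beta(\Omega)\geq0$. If $\cA_\beta(\Omega)=0$, then $F_\beta$ is constant. Thus $\cB_\beta(\Omega)=0$, and again $\Omega$ is a round ball. Both deficits vanish on round balls, and the theorem follows.
\end{proof}

\section{Failure for small exponents}\label{sec:fail}
The counterexample is a unit ball with a spherical cavity, joined to the outside by a hole of size $r$. The rim of the hole adds at most $O(r^{n-2})$ to $\cB_\beta$, while the concave wall of the cavity subtracts a multiple of $r^{n\beta}$.

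\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Write $x=(x',x_n)$. For small $r>0$, let $B=B_1(0)$ and $B'=B_{1/2}((\frac12-r)e_n)$. Near $e_n$, the shell $B\setminus\overline{B'}$ has the form $\{h_2(x')<x_n<h_1(x')\}$, with $h_1-h_2=r+O(|x'|^2)$. The chart
\[
x\mapsto z=\Big(\frac{x'}{r},\ \frac{x_n-h_2(x')}{h_1(x')-h_2(x')}\Big)
\]
maps this part of the shell into the slab $\{0<z_n<1\}$. After rescaling by $r$, the chart converges smoothly on bounded sets to a translation as $r\to0$.

Fix a smooth domain obtained from $\{|z'|>1,\ 0<z_n<1\}$ by rounding off its two edges within $\{|z'|<2\}$. Let $\Omega$ be the shell with its part near $e_n$ replaced by the preimage of this domain. Then $\Omega\subset B\setminus\overline{B'}$ is smooth, is diffeomorphic to a ball, and has connected exterior. Its boundary consists of a piece $\Sigma_1\subset\partial B$, a piece $\Sigma_2\subset\partial B'$, and a neck $\Sigma_3$. The neck has area $O(r^m)$, and $|H|\lesssim1/r$ on it. Every boundary point is touched by a ball of radius $r/C$ contained in $\Omega$.

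\emph{Upper bound for $g$.} Let $v_B=(1-|x|^{2-n})_+$ and $M=\max_{\overline B}v$. The maximum principle gives $v_B\leq v\leq v_B+M$. The value $M$ is attained at a point $x_1\in\partial B$ within distance $3r$ of $e_n$. Since $v$ vanishes on a fixed fraction of $B_{10r}(x_1)$, the mean value inequality gives
\[
M\leq(1-C^{-1})(M+Cr).
\]
Hence $M\lesssim r$, and $v\lesssim r$ within distance $r$ of $B$. Radial barriers around the touching balls now show that $g\lesssim1$ on $\partial\Omega$.

\emph{Lower bounds for $g$.} Since $v\geq v_B$, we have $g\geq n-2$ on $\Sigma_1$, and $v\gtrsim r$ at $(1+r)e_n$. Harnack's inequality along the axis gives $v\gtrsim r$ on $B_{r/2}(x_2)$, where $x_2=(1-3r)e_n$. Let $G'$ be the Green function of $B'$ with pole $x_2$. By the maximum principle, $v\gtrsim r^{n-1}G'$ on $B'\setminus B_{r/2}(x_2)$. The Poisson kernel of $B'$ with pole $x_2$ is at least $r/C$ everywhere on $\partial B'$. Therefore $g\gtrsim r^n$ on $\Sigma_2$.

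\emph{The deficits.} On $\Sigma_1$ we have $H=m$, so the integrand of $\cB_\beta$ is nonpositive there. On $\Sigma_2$ we have $H=-2m$. Hence
\[
\cB_\beta(\Omega)\leq Cr^{n-2}-C^{-1}r^{n\beta}.
\]
Next,
\[
(n-2)\big(\sarea-Cr^m\big)\leq\int_{\Sigma_1}g\,d\sigma\leq\int_{\partial\Omega}g\,d\sigma=(n-2)\sarea\capa(\Omega)\leq(n-2)\sarea .
\]
So $\capa(\Omega)=1+O(r^m)$. Moreover, the nonnegative integrals $\int_{\Sigma_1}(g-(n-2))\,d\sigma$ and $\int_{\Sigma_2\cup\Sigma_3}g\,d\sigma$ are $O(r^m)$. As $g\lesssim1$, this gives $\cA_\beta(\Omega)\leq Cr^m$. Since $n\beta<n-2$ and $c+d>0$, the left hand side of \eqref{eq:main} is negative for small $r$.
\end{proof}

\section{Monotone functionals and the remaining exponents}\label{sec:discussion}
\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Let $\beta\geq\beta_0-\varepsilon_n$. If $\Omega_t$ is a round ball for some regular value $t$, then $u$ is radial by analyticity, and $\Omega$ is a round ball. Otherwise, Theorem~\ref{thm:main} and \eqref{eq:F} give $F_\beta'<0$ outside a finite set, so the continuous function $F_\beta$ is strictly decreasing. For $0<\beta<\frac{n-2}{n}$, the domains of Section~\ref{sec:fail} satisfy $F_\beta'(1)=-\beta\,\cB_\beta(\Omega)>0$.
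\end{proof}

In \cite{AM} and \cite{CM}, the functional $F_\beta$ is also shown to be convex for $\beta\geq\beta_0$, as a consequence of the pointwise sign of \eqref{eq:divZ}. That sign is lost below $\beta_0$, and we make no claim about convexity there. Unlike the pointwise argument, our proof uses the ambient space across $\Omega$, through the mean value inequality and the maximum principle in Proposition~\ref{prop:fixed}. It therefore does not carry over as it stands to the settings of \cite{AFM,GV1}.

The natural remaining question is whether $\beta_*(n)=\frac{n-2}{n}$. This number appears on both sides of our analysis. It is where the cavity and the rim balance in Section~\ref{sec:fail}, and it is where the condition $p_0>1$ behind Lemma~\ref{lem:thin} ceases to be attainable. We have not been able to prove or disprove this equality. Our argument involves no compactness step, so $\varepsilon_n$ is effective in principle, but the absorption of error terms makes it small and cannot be expected to close the gap in \eqref{eq:gap}. Finally, Theorem~\ref{thm:fail} says nothing about the case $c+d=0$, so the inequality $\cA_\beta\geq0$ alone may hold in a larger range.

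\end{document}
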